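\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf A martingale proof of Ehrhard's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We deduce Ehrhard's inequality for Borel sets, together with Borell's
  functional extension of it, from one identity of It\^o calculus. The
  argument applies directly to measurable functions, and it needs no maximum
  principle, variational formula or gradient estimate.
\end{abstract}

\section{Introduction}

Let $\gamma_n$ denote the standard Gaussian measure on $\R^n$, and let $\Phi$
and $\phi$ be the distribution function and the density of $\gamma_1$.
Ehrhard's inequality states that non-empty Borel sets $A, B \subseteq \R^n$
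satisfy
\begin{equation}\label{eq:ehrhard}
  \Phi^{-1}\big(\gamma_n(\lambda A + (1-\lambda) B)\big)
  \ge \lambda \Phi^{-1}(\gamma_n(A)) + (1-\lambda) \Phi^{-1}(\gamma_n(B))
\end{equation}
for $0 < \lambda < 1$. Throughout, $\Phi^{-1}(0) = -\infty$,
$\Phi^{-1}(1) = \infty$ and $\infty - \infty = -\infty$.

The inequality implies both Gaussian isoperimetry and the log-concavity of
$\gamma_n$; see the survey~\cite{L1}. Ehrhard~\cite{Ehr} obtained it for
convex sets by symmetrization, and Lata\l{}a~\cite{L} showed that only one of
the sets has to be convex. The general case is due to Borell~\cite{Bor03},
who proved a functional version with the heat flow and the parabolic maximum
principle, and who later allowed coefficients that do not sum to
one~\cite{Bor07}. His method was streamlined by Barthe and Huet~\cite{BH} and
taken further in~\cite{Iv,IV,SvH}. Van Handel~\cite{vH} gave a proof through
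the value of a stochastic game. Neeman and Paouris~\cite{NP} gave one by
Ornstein--Uhlenbeck interpolation, combining a restricted, time-dependent
Jensen inequality with a gradient bound of Bakry and Ledoux. The recent
symmetrization arguments of~\cite{BMZ,HTW} cover other radial measures as
well, but they concern convex sets.

In this note we prove~\eqref{eq:ehrhard} by subtracting three linear
identities. For a bounded Borel function $u$ and a Brownian motion $W$, we
show that
\[
  \sqrt{1 - \|\theta\|^2}\; u(W_1)
  = \Phi^{-1}\big(\E \Phi(u(W_1))\big) + \int_0^1 \theta_t \cdot dW_t
\]
for some adapted process $\theta$ in the unit ball of $L_2([0,1];\R^n)$. If
the functional form of Ehrhard's inequality failed, the subtraction would
produce an exponential martingale that starts at one and almost surely ends
below one.

The simplest earlier proof that we know of is Borell's, in the form given
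in~\cite{BH}. There one derives a parabolic equation for the deficit on
$\R^{2n}$, controls the deficit at infinity, applies the maximum principle,
and passes from smooth functions to compact sets and then to Borel sets and
functions. We use none of these steps. In their place we use three textbook
facts of stochastic calculus. The functions in the inequality are never
smoothed or differentiated, and the only approximations are a truncation and
a rescaling.

Several ingredients come from earlier work. Formula~\eqref{eq:dU} below is
the stochastic form of Borell's nonlinear heat equation~\cite{Bor03}, and the
integrating factor that we apply to it has the form of the discount factor in
van Handel's game~\cite{vH} under the optimal control. Correlated Brownian
motions are also used in~\cite{vH}. From Neeman and Paouris~\cite{NP}, who
build on~\cite{CDP}, we take the idea of keeping the correlation away from
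$\pm 1$ until the end, so that a large parameter can absorb the errors.
Brownian martingales were applied to Gaussian isoperimetry by Barthe and
Maurey~\cite{BM} and to noise stability by Eldan~\cite{El}. What appears to
be new is to express the discount factor as $\sqrt{1-\|\theta\|^2}$, and
thereby to bound the whole error in the subtraction by a power of a quadratic
variation.

We prove the identity in \S2. In \S3 we state the functional form
of~\eqref{eq:ehrhard}, illustrate the argument on affine functions, and give
the proof.

\section{An ``adapted half-space'' identity}

Let $(W_t)_{0 \le t \le 1}$ be a standard Brownian motion in $\R^n$, with
augmented natural filtration $(\calF_t)$. For an $\R^n$-valued process $H$,
write $\|H\|$ for the random variable $(\int_0^1 |H_t|^2\,dt)^{1/2}$. We rely
on the following facts (see~\cite{RY}, Chapters V, IV and VIII respectively).
\begin{itemize}
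  \item \emph{It\^o's representation theorem.} If $F$ is bounded and
    $\calF_1$-measurable, then
    $\E[F \mid \calF_t] = \E F + \int_0^t H_s \cdot dW_s$ for a progressively
    measurable process $H$ with $\E\|H\|^2 < \infty$.
  \item \emph{It\^o's formula.} If $dM = H \cdot dW$ and $M$ stays in an open
    interval on which $\Psi$ is $\mathcal C^2$, then
    $d\Psi(M) = \Psi'(M) H \cdot dW + \frac12 \Psi''(M) |H|^2\,dt$. The
    ordinary product rule holds for two continuous semimartingales if one of
    them has bounded variation.
  \item \emph{The exponential martingale.} If $L$ is a continuous martingale
    (in any filtration) with $L_0 = 0$, and its quadratic variation $Q$ on
    $[0,1]$ is bounded by a constant, then
    $\E \exp(R L_1 - \frac12 R^2 Q) = 1$ for every $R \in \R$.
\end{itemize}

\begin{lemma}\label{lem:identity}
  Let $u: \R^n \to \R$ be a bounded Borel function, and put
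  $a = \Phi^{-1}(\int \Phi(u)\,d\gamma_n)$. There are a progressively
  measurable process $\theta$ and a random variable $r \ge 0$ such that,
  almost surely,
  \begin{equation}\label{eq:identity}
    r\, u(W_1) = a + \int_0^1 \theta_t \cdot dW_t
    \qquad \text{and} \qquad
    r^2 + \|\theta\|^2 = 1.
  \end{equation}
\end{lemma}

\begin{proof}
  The martingale $M_t = \E[\Phi(u(W_1)) \mid \calF_t]$ stays in a compact
  subinterval of $(0,1)$, and $dM = H \cdot dW$ by the representation
  theorem. Put $U_t = \Phi^{-1}(M_t)$ and $p_t = H_t/\phi(U_t)$, so that
  $U_0 = a$, $U_1 = u(W_1)$ and $\E\|p\|^2 < \infty$. At the point $\Phi(s)$,
  the first two derivatives of $\Phi^{-1}$ are $1/\phi(s)$ and $s/\phi(s)^2$.
  It\^o's formula therefore gives
  \begin{equation}\label{eq:dU}
    dU_t = p_t \cdot dW_t + \tfrac12 U_t |p_t|^2\,dt.
  \end{equation}
  Define $r_t = \exp(-\frac12 \int_0^t |p_s|^2\,ds)$ and
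  $\theta_t = r_t p_t$. Then $r_0 = 1$ and, by the product rule,
  \[
    d(r_t U_t) = \theta_t \cdot dW_t,
    \qquad
    d(r_t^2) = -|\theta_t|^2\,dt.
  \]
  Integrate both equations over $[0,1]$ and take $r = r_1$.
\end{proof}

\section{Proof of Ehrhard's inequality}

We prove the following functional form of~\eqref{eq:ehrhard}, with the full
range of coefficients found by Borell~\cite{Bor07}.

\begin{theorem}\label{thm:main}
  Let $\alpha, \beta > 0$ satisfy
  \begin{equation}\label{eq:range}
    |\alpha - \beta| \le 1 \le \alpha + \beta,
  \end{equation}
  and let $u, v, w: \R^n \to [-\infty, \infty]$ be Borel functions such that
  \begin{equation}\label{eq:hyp}
    \alpha u(x) + \beta v(y) \le w(\alpha x + \beta y)
  \end{equation}
  for all $x, y \in \R^n$. Define $a, b, c \in [-\infty,\infty]$ by
  \[
    \Phi(a) = \int \Phi(u)\,d\gamma_n, \qquad
    \Phi(b) = \int \Phi(v)\,d\gamma_n, \qquad
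    \Phi(c) = \int \Phi(w)\,d\gamma_n.
  \]
  Then $\alpha a + \beta b \le c$. If both inequalities in~\eqref{eq:range}
  are strict, it is enough to assume~\eqref{eq:hyp} for almost every $(x,y)$.
\end{theorem}

To recover~\eqref{eq:ehrhard}, take $\alpha = \lambda$ and
$\beta = 1-\lambda$. The set $\lambda A + (1-\lambda)B$ is analytic, hence
Lebesgue measurable; let $C$ be a Borel set of the same measure that contains
it. Now apply the theorem to $u = \Phi^{-1}(1_A)$, $v = \Phi^{-1}(1_B)$ and
$w = \Phi^{-1}(1_C)$. The inequality for correlated Gaussian variables
in~\cite[\S4]{NP}, with its almost sure hypothesis, is the case
$(\alpha,\beta) = (\lambda/\sigma, (1-\lambda)/\sigma)$ with
$|2\lambda - 1| < \sigma < 1$.

\subsection{An example}

For an affine function $u(x) = u(0) + p \cdot x$, one has
$a = u(0)/\sqrt{1+|p|^2}$. Although $u$ is unbounded, \eqref{eq:identity}
holds with the constants $r = 1/\sqrt{1+|p|^2}$ and $\theta = rp$. It is then
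the equation of the hyperplane bounding the half-space
$\{(x,s): s \le u(x)\}$, whose unit normal is $(-\theta, r)$. Thus
Lemma~\ref{lem:identity} lets us treat the subgraph of any bounded function
as a half-space with a random normal.

For three parallel half-spaces the normals agree, and Theorem~\ref{thm:main}
follows by subtracting the three equations. In general the normals differ,
and the subtraction leaves a martingale. We will see that its quadratic
variation controls the distances between the normals.

\subsection{Bounded functions}\label{sec:bounded}

Assume that $u, v, w$ are bounded, that both inequalities
in~\eqref{eq:range} are strict, and that~\eqref{eq:hyp} holds almost
everywhere. Strictness means that
$\rho = (1 - \alpha^2 - \beta^2)/(2\alpha\beta)$ lies in $(-1,1)$. Take
independent standard Brownian motions $X, X'$ in $\R^n$, and set
\[
  Y = \rho X + \sqrt{1-\rho^2}\, X', \qquad Z = \alpha X + \beta Y.
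\]
Each of $X$, $Y$, $Z$ is a standard Brownian motion in the filtration of
$(X, X')$, so all the stochastic integrals below may be read in this
filtration. Since $(X_1, Y_1)$ has a density,
\begin{equation}\label{eq:as}
  \alpha u(X_1) + \beta v(Y_1) \le w(Z_1) \quad \text{almost surely.}
\end{equation}
Three applications of Lemma~\ref{lem:identity} give
\begin{align*}
  r_u\, u(X_1) &= a + \textstyle\int_0^1 \theta_u \cdot dX, \\
  r_v\, v(Y_1) &= b + \textstyle\int_0^1 \theta_v \cdot dY, \\
  r_w\, w(Z_1) &= c + \textstyle\int_0^1 \theta_w \cdot (\alpha\,dX + \beta\,dY).
\end{align*}
Let $\delta = \alpha a + \beta b - c$, and put
\[
  \xi = \alpha(\theta_u - \theta_w), \qquad
  \eta = \beta(\theta_v - \theta_w), \qquad
  L_t = \int_0^t \xi \cdot dX + \int_0^t \eta \cdot dY.
\]
Add the three identities with weights $\alpha$, $\beta$, $-1$.
By~\eqref{eq:as} and $r_w \ge 0$,
\begin{equation}\label{eq:subtract}
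\begin{aligned}
  \delta + L_1
  &= \alpha r_u\, u(X_1) + \beta r_v\, v(Y_1) - r_w\, w(Z_1) \\
  &\le \alpha (r_u - r_w)\, u(X_1) + \beta (r_v - r_w)\, v(Y_1).
\end{aligned}
\end{equation}
The relation $r^2 + \|\theta\|^2 = 1$ yields
\[
  |r_u - r_w|^2 \le |r_u^2 - r_w^2|
  = \big| \|\theta_u\|^2 - \|\theta_w\|^2 \big|
  \le 2 \|\theta_u - \theta_w\| = 2\|\xi\|/\alpha,
\]
and likewise $|r_v - r_w|^2 \le 2\|\eta\|/\beta$. The quadratic variation of
$L$ on $[0,1]$ is
\[
  Q = \int_0^1 \big(|\xi|^2 + 2\rho\, \xi \cdot \eta + |\eta|^2\big)\,dt
  \ge (1 - |\rho|)\big(\|\xi\|^2 + \|\eta\|^2\big).
\]
Since $|\rho| < 1$ and $u, v$ are bounded, these estimates
turn~\eqref{eq:subtract} into
\begin{equation}\label{eq:key}
  \delta + L_1 \le K Q^{1/4} \quad \text{almost surely,}
\end{equation}
where $K > 0$ is a deterministic constant.

Suppose that $\delta > 0$. Every $s \ge 0$ satisfies
$s < \delta + s^4/\delta^3$ (consider $s < \delta$ and $s \ge \delta$
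separately). Taking $s = KQ^{1/4}$ and $R = 2K^4/\delta^3$, we obtain
from~\eqref{eq:key} that $L_1 < \frac12 RQ$, and so
\[
  \exp\big(R L_1 - \tfrac12 R^2 Q\big) < 1 \quad \text{almost surely.}
\]
But $Q \le (\|\xi\| + \|\eta\|)^2 \le 4(\alpha+\beta)^2$, so the left-hand
side has expectation one. This contradiction shows that
$\alpha a + \beta b \le c$.

\subsection{Removing the restrictions}

First we drop boundedness, keeping~\eqref{eq:range} strict. We may assume
that $a, b > -\infty$, as otherwise the conclusion is trivial. Define
\[
  u_m = (-m^2) \vee (u \wedge m), \quad
  v_m = (-m^2) \vee (v \wedge m), \quad
  w_m = (-m) \vee (w \wedge m^2),
\]
where $m$ is so large that $\alpha + \beta \le m$ and
$(\alpha \vee \beta) m - (\alpha \wedge \beta) m^2 \le -m$. These functions
satisfy~\eqref{eq:hyp} at every $(x,y)$ at which $u, v, w$ do. Indeed, write
$z = \alpha x + \beta y$. If $u(x) \le -m^2$ or $v(y) \le -m^2$, then
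\[
  \alpha u_m(x) + \beta v_m(y) \le -m \le w_m(z).
\]
Otherwise $u_m(x) = u(x) \wedge m$ and $v_m(y) = v(y) \wedge m$, and so
\[
  \alpha u_m(x) + \beta v_m(y) \le w(z) \wedge m^2 \le w_m(z).
\]
Apply \S\ref{sec:bounded} to $u_m, v_m, w_m$ and let $m \to \infty$.
Dominated convergence gives $\alpha a + \beta b \le c$.

It remains to allow equality in~\eqref{eq:range}. For
$|\alpha - \beta| < \sigma < \alpha + \beta$, the case just proved applies to
the coefficients $\alpha/\sigma$, $\beta/\sigma$ and the functions $u$, $v$
and $z \mapsto w(\sigma z)/\sigma$. After a change of variables, it reads
\[
  \alpha a + \beta b
  \le \sigma\, \Phi^{-1}\left(
    \int_{\R^n} \Phi\Big(\frac{w(z)}{\sigma}\Big)\,
    \frac{e^{-|z|^2/(2\sigma^2)}}{(2\pi\sigma^2)^{n/2}}\,dz
  \right).
\]
By~\eqref{eq:range} we may let $\sigma \to 1$, and then the right-hand side
tends to $c$ by dominated convergence. This proves Theorem~\ref{thm:main},
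and with it~\eqref{eq:ehrhard}. \qed

\begin{thebibliography}{99}
\footnotesize

\bibitem{BH} F. Barthe and N. Huet, {\sl On Gaussian Brunn--Minkowski
inequalities}, Studia Math. 191 (2009), 283--304.

\bibitem{BM} F. Barthe and B. Maurey, {\sl Some remarks on isoperimetry of
Gaussian type}, Ann. Inst. H. Poincar\'e Probab. Statist. 36 (2000), 419--434.

\bibitem{Bor03} C. Borell, {\sl The Ehrhard inequality}, C. R. Math. Acad.
Sci. Paris 337 (2003), 663--666.

\bibitem{Bor07} C. Borell, {\sl Minkowski sums and Brownian exit times}, Ann.
Fac. Sci. Toulouse Math. 16 (2007), 37--47.

\bibitem{BMZ} T. Byczkowski, J. Ma\l{}ecki and T. \.Zak, {\sl Ehrhard-type
inequalities for radial measures}, {\tt arXiv:2611.27935}.

\bibitem{CDP} W.-K. Chen, N. Dafnis and G. Paouris, {\sl Improved H\"older and
reverse H\"older inequalities for Gaussian random vectors}, Adv. Math. 280
(2015), 643--689.

\bibitem{Ehr} A. Ehrhard, {\sl Sym\'etrisation dans l'espace de Gauss}, Math.
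Scand. 53 (1983), 281--301.

\bibitem{El} R. Eldan, {\sl A two-sided estimate for the Gaussian noise
stability deficit}, Invent. Math. 201 (2015), 561--624.

\bibitem{HTW} Y. Huang, S. Tang and S. Wang, {\sl From Cauchy to Gaussian:
sharp lower deviations and Ehrhard-type inequality}, {\tt arXiv:2610.14880}.

\bibitem{Iv} P. Ivanisvili, {\sl Boundary value problem and the Ehrhard
inequality}, {\tt arXiv:1605.04840}.

\bibitem{IV} P. Ivanisvili and A. Volberg, {\sl Bellman partial differential
equation and the hill property for classical isoperimetric problems},
{\tt arXiv:1506.03409}.

\bibitem{L} R. Lata\l{}a, {\sl A note on the Ehrhard inequality}, Studia Math.
118 (1996), 169--174.

\bibitem{L1} R. Lata\l{}a, {\sl On some inequalities for Gaussian measures},
Proc. ICM (2002), vol. II, 813--822.

\bibitem{NP} J. Neeman and G. Paouris, {\sl An interpolation proof of
Ehrhard's inequality}, {\tt arXiv:1605.07233}.

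\bibitem{RY} D. Revuz and M. Yor, {\sl Continuous martingales and Brownian
motion}, 3rd ed., Springer, 1999.

\bibitem{SvH} Y. Shenfeld and R. van Handel, {\sl The equality cases of the
Ehrhard--Borell inequality}, Adv. Math. 331 (2018), 339--386.

\bibitem{vH} R. van Handel, {\sl The Borell--Ehrhard game}, Probab. Theory
Related Fields 170 (2018), 555--585.

\end{thebibliography}

\end{document}
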